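\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Nonlocal elliptic and parabolic equations]
{Nonlocal elliptic and parabolic equations with kernels
measurable in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlocal equations, stable operators, partially BMO
coefficients, transmission problems, Bessel potential spaces}
\subjclass[2020]{35R09, 35R05, 35B45, 60G52}

\begin{document}

\begin{abstract}
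Unique solvability in Bessel potential spaces $H^\alpha_p$ is
established, for all $p\in(1,\infty)$ and $\alpha\in(0,2)$, for
nondivergence form elliptic equations of symmetric stable type. On each
small ball the kernel may be merely measurable in one direction, which
can change from ball to ball, and has small mean oscillation in the
orthogonal directions. In particular, it may jump across a $C^1$
interface. The elliptic result follows from a parabolic one in which the
kernel is also measurable in time, subject to a condition on one of its
moments. An example shows that symmetry of the kernel cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the $L_p$-theory of the nonlocal parabolic
equation
\begin{equation}\label{par}
u_t-Lu+\lambda u=f
\end{equation}
and, for time-independent coefficients, of the elliptic equation
\begin{equation}\label{ell}
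\lambda u-Lu=f.
\end{equation}
Here $\lambda\ge0$, $x\in\bR^d$, $d\ge2$, $\alpha\in(0,2)$, and
\begin{equation}\label{L}
Lu(t,x)=\frac12\int_{\bR^d}\big(u(t,x+y)+u(t,x-y)-2u(t,x)\big)
\frac{a(t,x,y/|y|)}{|y|^{d+\alpha}}\,dy .
\end{equation}
By a \emph{coefficient} we always mean a Borel function $a$ such that,
for a fixed $\delta\in(0,1)$,
\begin{equation}\label{coef}
\delta\le a(t,x,\theta)\le\delta^{-1},\qquad
a(t,x,-\theta)=a(t,x,\theta).
\end{equation}
A basic example is the generator of $dX_t=\sigma(X_{t-})\,dZ_t$, where
$Z$ is an isotropic $\alpha$-stable process and $\sigma$, $\sigma^{-1}$
are bounded. Then $a$ is a multiple of
$|\det\sigma|^{-1}|\sigma^{-1}\theta|^{-d-\alpha}$.

We are interested in coefficients with jumps in $x$. For second-order
nondivergence equations these are well understood. The VMO theory of
\cite{CFL} excludes jumps, but piecewise constant coefficients, and
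coefficients depending on one variable, were treated in \cite{Lo,Chi}.
Kim and Krylov \cite{KK} obtained $W^2_p$-solvability for $p>2$ when the
coefficients are measurable in one variable and VMO in the others.
Krylov \cite{Kr09} allowed the distinguished direction to vary, and Dong
\cite{Do} reached all $p\in(1,\infty)$. Two measurable variables are
admissible for $p$ close to $2$, as shown by Dong and Krylov \cite{DKr}.

The nonlocal theory has not gone as far. For kernels independent of $x$,
$L_p$-estimates are proved in \cite{DK,KiKi}. Kernels depending on $x$
are studied in \cite{MP,Zh,DJK} under continuity assumptions of H\"older
or Dini type. For the related equations in divergence form, see
\cite{MSY} for H\"older and \cite{No} for VMO kernels. With no assumption
on the dependence on $x$ one has H\"older estimates with a small exponent
\cite{BL,CS}. A measurable scalar factor in front of $L$ can be divided
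out in \eqref{ell}. Apart from this, we know of no $H^\alpha_p$-estimate
for \eqref{L} which allows a jump in $x$, even when $a$ equals one
function of $\theta$ in a half-space and another one in its complement.

This raises the question whether the partially VMO theory has a nonlocal
counterpart. Its second-order proofs rest on two facts: the equation can
be solved algebraically for $D_{11}u$, and tangential derivatives of
local solutions are again local solutions. Both fail for \eqref{L} and
derivatives of order $\alpha$.

We answer the question affirmatively for all $\alpha\in(0,2)$ and
$p\in(1,\infty)$. Equation \eqref{ell} is uniquely solvable in
$H^\alpha_p$ for large $\lambda$ if, on each small ball, $a$ is close in
the mean to an arbitrary coefficient depending on one linear function of
$x$ (Theorem \ref{thm3}). No regularity in $\theta$ is needed. As an
application we get maximal regularity for nonlocal transmission problems
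with $C^1$ interfaces. For \eqref{par} we also allow measurable
dependence on $t$, under a condition on the single quantity which plays
the role of $a^{11}$ (Theorems \ref{thm1} and \ref{thm2}).

Let us describe the proofs. If $a$ depends only on $(t,x^1,\theta)$, we
first estimate the tangential derivative of order $\alpha$ and then
recover the rest from a one-dimensional equation and a rescaling. This
order of steps, the rescaling, and the use of a stochastic representation
to damp tangential frequencies are techniques from \cite{DKr}, where the
damping is carried out in $L_2$ for second-order operators. Here we write
a part of the underlying process as a subordinated Wiener process. The
remaining motion is a random measure-preserving flow, so Calder\'on's
transference principle \cite{Ca} gives the tangential estimate for all
$p$ at once. Random shifts were also used to prove Sobolev estimates in
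\cite{KP}. For general coefficients we use a level set argument of the
type introduced in \cite{CP}. The tails are handled by subtracting a
space-time average of the solution before cutting it off.

The results are stated in Section \ref{sec2}. Section \ref{sec3} collects
auxiliary estimates. Coefficients depending on $(t,x^1,\theta)$ are
treated in Section \ref{sec4} and the general case in Section \ref{sec5}.

\section{Main results}\label{sec2}

We write $x=(x^1,x')$ with $x'\in\bR^{d-1}$, and $z=(t,x)$. The unit
sphere of $\bR^d$ is $\bS$. Set
$$
\Lambda=(-\Delta)^{\alpha/2},\qquad \Lambda_1=(-D_{11})^{\alpha/2},
\qquad \Lambda'=(-\Delta_{x'})^{\alpha/2}.
$$
For $T\in(-\infty,\infty]$ let $\bR^{d+1}_T=(-\infty,T)\times\bR^d$ and
\begin{gather*}
H^\alpha_p(\bR^d)=\{u:\ u,\Lambda u\in L_p(\bR^d)\},\\
\cH^\alpha_p(\bR^{d+1}_T)=\{u:\ u,u_t,\Lambda u\in L_p(\bR^{d+1}_T)\}.
\end{gather*}
The domain is omitted when it is $\bR^{d+1}$, and $\|\cdot\|_p$ is the
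$L_p$ norm over the whole space. Recall that $C_0^\infty$ is dense in
$\cH^\alpha_p$. We put $Q_r(t,x)=(t-r^\alpha,t+r^\alpha)\times B_r(x)$
and $Q_r=Q_r(0,0)$, and denote by $(h)_Q$ the average of $h$ over $Q$.

Let $|v\cdot D|^\alpha$ be the operator with symbol $|v\cdot\xi|^\alpha$.
In polar coordinates \eqref{L} becomes
\begin{equation}\label{polar}
Lu=-c_\alpha\int_{\bS}a(t,x,\theta)\,|\theta\cdot D|^\alpha u\,d\theta,
\qquad c_\alpha=\int_0^\infty\frac{1-\cos s}{s^{1+\alpha}}\,ds .
\end{equation}
By Lemma \ref{lem1} below, $\|Lu\|_p\le N\|\Lambda u\|_p$ for every
coefficient, so $L$ is well defined on the above spaces. If $a\equiv1$,
then $L=-c_*\Lambda$ with
$c_*=c_\alpha\int_{\bS}|\theta^1|^\alpha d\theta$.

We call a coefficient \emph{layered} if, for some $e\in\bS$, it depends
only on $(t,x\cdot e,\theta)$ and its normal moment
\begin{equation}\label{m}
m=c_\alpha\int_{\bS}a(t,x,\theta)\,|\theta\cdot e|^\alpha\,d\theta
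\end{equation}
depends either only on $t$ or only on $x\cdot e$. The condition on $m$
holds automatically if $a$ is independent of $t$.

\begin{theorem}\label{thm1}
Let $p\in(1,\infty)$, $T\in(-\infty,\infty]$, and let $a$ be layered.

i) There is $N=N(d,\alpha,\delta,p)$ such that, for all $\lambda\ge0$ and
$u\in\cH^\alpha_p(\bR^{d+1}_T)$,
\begin{multline}\label{main}
\|u_t\|_{L_p(\bR^{d+1}_T)}+\|\Lambda u\|_{L_p(\bR^{d+1}_T)}
+\lambda\|u\|_{L_p(\bR^{d+1}_T)}\\
\le N\|u_t-Lu+\lambda u\|_{L_p(\bR^{d+1}_T)}.
\end{multline}

ii) If $\lambda>0$ and $f\in L_p(\bR^{d+1}_T)$, then \eqref{par} has
exactly one solution in $\cH^\alpha_p(\bR^{d+1}_T)$.

iii) If also $f\in L_q(\bR^{d+1}_T)$ with $q\in(1,\infty)$, then this
solution belongs to $\cH^\alpha_q(\bR^{d+1}_T)$.
\end{theorem}

In the next assumption $R_0>0$ is fixed. The direction $e$, and the
variable on which $m$ depends, may change from one cylinder to another.

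\begin{assumption}[$\gamma$]\label{as1}
For each $Q=Q_r(z)$ with $r\le R_0$ there is a layered coefficient
$\bar a$ such that
$$
\Big(\int_{\bS}|a-\bar a|\,d\theta\Big)_Q\le\gamma .
$$
\end{assumption}

\begin{theorem}\label{thm2}
For every $p\in(1,\infty)$ there are positive $\gamma$, $N_0$, $N$,
depending only on $d,\alpha,\delta,p$, with the following properties. Let
Assumption \ref{as1} $(\gamma)$ hold, $\lambda\ge N_0R_0^{-\alpha}$, and
$T\in(-\infty,\infty]$.

i) Estimate \eqref{main} holds for all $u\in\cH^\alpha_p(\bR^{d+1}_T)$.

ii) For each $f\in L_p(\bR^{d+1}_T)$ equation \eqref{par} has exactly one
solution in $\cH^\alpha_p(\bR^{d+1}_T)$.
\end{theorem}

These theorems are proved in Sections \ref{sec4} and \ref{sec5}. In the
elliptic case no condition on $m$ is left.

\begin{assumption}[$\gamma$]\label{as2}
The coefficient $a$ is independent of $t$. For each ball $B$ of radius at
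most $R_0$ there are $e\in\bS$ and a coefficient
$\bar a=\bar a(x\cdot e,\theta)$ such that
$\big(\int_{\bS}|a-\bar a|\,d\theta\big)_B\le\gamma$.
\end{assumption}

\begin{theorem}\label{thm3}
Let $p\in(1,\infty)$ and take $\gamma,N_0,N$ from Theorem \ref{thm2}. Let
Assumption \ref{as2} $(\gamma)$ hold and $\lambda\ge N_0R_0^{-\alpha}$.

i) For all $u\in H^\alpha_p(\bR^d)$ we have
$\|\Lambda u\|_p+\lambda\|u\|_p\le N\|\lambda u-Lu\|_p$.

ii) For each $f\in L_p(\bR^d)$ equation \eqref{ell} has exactly one
solution in $H^\alpha_p(\bR^d)$.

iii) If $a=a(x\cdot e,\theta)$, then i) holds for all $\lambda\ge0$ and
ii) for all $\lambda>0$.
\end{theorem}

\begin{proof}
Assumption \ref{as2} $(\gamma)$ implies Assumption \ref{as1} $(\gamma)$.
Take a nonzero $\zeta\in C_0^\infty(\bR)$, apply \eqref{main} to
$\zeta(t/k)u(x)$, divide by $k^{1/p}$, and let $k\to\infty$. This gives
i). Since the coefficients $1-s+sa$, $s\in[0,1]$, satisfy the same
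assumption, ii) follows by the method of continuity. For iii) use
Theorem \ref{thm1} in place of Theorem \ref{thm2}.
\end{proof}

As an application, let $\Omega$ be a bounded $C^1$ domain and let
$a(x,\theta)$ be uniformly continuous in $x$, uniformly in $\theta$,
separately in $\Omega$ and in its complement. Then Assumption \ref{as2}
$(\gamma)$ holds for every $\gamma$ if $R_0$ is small enough. Indeed, for
a ball meeting $\partial\Omega$ at $x_0$, take for $\bar a$ the two
one-sided limits of $a$ at $x_0$ on the two sides of the tangent plane.
Thus this transmission problem is well posed in $H^\alpha_p$ for every
$p\in(1,\infty)$ and all large $\lambda$. By Sobolev embedding its
solutions are in $C^{\alpha-d/p}$ whenever $\alpha-d/p$ is positive and
not an integer.

\begin{remark}
The moment $m$ is the analogue of $a^{11}$. For second-order equations
some condition on it is necessary: $u_t=a(t,x)u_{xx}+f$ with measurable
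$a$ need not be solvable in $W^{1,2}_p$; see \cite{Kr16,DL}. We do not
determine for which $p$ Theorem \ref{thm1} survives when $m$ is an
arbitrary function of $(t,x\cdot e)$. Nor do we claim that our constants
stay bounded as $\alpha\to2$.
\end{remark}

\begin{remark}
Evenness in $\theta$ cannot be dropped. Let $\alpha\ne1$ and
$a=1+\beta(x^1)\sgn\theta^1$ with $\sup|\beta|<1$, and define $L$ by first
differences, compensated by $y\cdot Du$ if $\alpha>1$. On functions of
$x^1$ we have $L=-c_*(1+b\mathsf H)\Lambda_1$, where $\mathsf H$ is the
Hilbert transform and $b=\beta\tan(\pi\alpha/2)$. If
$1/p<\min(\alpha,2-\alpha)$, we can take $b(s)=\tan(\pi/(2p))\sgn s$.

For $h(s)=|s|^{-1/p}\sgn s$ one has $\mathsf Hh=-\cot(\pi/(2p))|s|^{-1/p}$,
so $(1+b\mathsf H)h=0$. The function
$$
\phi=(1+b\mathsf H)(h1_{|s|>1})=-(1+b\mathsf H)(h1_{|s|<1})
$$
is bounded near $0$, has logarithmic singularities at $\pm1$, and is
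$O(1/|s|)$ at infinity. Hence $\phi\in L_p(\bR)$. For
$h_R=h1_{1<|s|<R}$ scaling gives
$\|(1+b\mathsf H)h_R\|_p\le2\|\phi\|_p$, whereas $\|h_R\|_p^p=2\log R$. As
$\Lambda_1C_0^\infty(\bR)$ is dense in $L_p(\bR)$, the estimate
$\|\Lambda_1u\|_p\le N\|Lu\|_p$ fails on the line. By dilations and slowly
varying cutoffs in $x'$, Theorem \ref{thm3} i) then fails for this $a$,
whatever $\lambda$ is.
\end{remark}

\section{Preliminary results}\label{sec3}

We use the Marcinkiewicz multiplier theorem and the Littlewood--Paley
inequalities as in \cite[Chapter IV]{St}. We also use the
Fefferman--Stein inequality \cite{FS}: the Hardy--Littlewood maximal
operator is bounded on $L_p(\ell_2)$ for $1<p<\infty$.

\begin{lemma}\label{lem1}
Let $p\in(1,\infty)$, $\theta\in\bS$, and $u\in C_0^\infty(\bR^d)$. Then
\begin{equation}\label{mult}
\big\||\theta\cdot D|^\alpha u\big\|_p\le N\|\Lambda u\|_p,\qquad
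\|\Lambda u\|_p\le N\|\Lambda_1u\|_p+N\|\Lambda'u\|_p,
\end{equation}
and, for every $\varepsilon>0$,
\begin{equation}\label{mixed}
\big\||\theta\cdot D|^\alpha u-|\theta^1|^\alpha\Lambda_1u\big\|_p
\le\varepsilon\|\Lambda_1u\|_p+N_\varepsilon\|\Lambda'u\|_p .
\end{equation}
Here $N=N(d,\alpha,p)$ and $N_\varepsilon=N(d,\alpha,p,\varepsilon)$.
\end{lemma}

\begin{proof}
The symbols $|\xi^1|^\alpha/|\xi|^\alpha$ and
$|\xi|^\alpha/(|\xi^1|^\alpha+|\xi'|^\alpha)$ satisfy the Marcinkiewicz
condition. Together with a rotation this gives \eqref{mult}. For
$\kappa\in(0,1]$ consider
$$
\big(|\theta^1\xi^1+\kappa\theta'\cdot\xi'|^\alpha
-|\theta^1\xi^1|^\alpha\big)/|\xi|^\alpha .
$$
By \eqref{mult} its multiplier norm in each $L_q$, $1<q<\infty$, is
bounded uniformly in $\kappa$ and $\theta$. Its supremum is at most
$N\kappa^{\min(\alpha,1)}$. By interpolation its norm in $L_p$ is at most
$N\kappa^\nu$ for some $\nu>0$. Applying this to $\Lambda$ of the function
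$u(x^1,x'/\kappa)$, we bound the left-hand side of \eqref{mixed} by
$N\kappa^\nu(\|\Lambda_1u\|_p+\kappa^{-\alpha}\|\Lambda'u\|_p)$. Now take
$\kappa$ small.
\end{proof}

\begin{lemma}\label{lem2}
Let $p\in(1,\infty)$ and let $n=n(x^1)$ be measurable with
$0<\mu\le n\le\mu^{-1}$. Then for $u\in C_0^\infty$
$$
\|u_t\|_p+\|\Lambda_1u\|_p\le N(p,\mu)\|nu_t+\Lambda_1u\|_p .
$$
\end{lemma}

\begin{proof}
We use Lamberton's theorem \cite{La}. Let $A\ge0$ be self-adjoint in
$L_2(X)$, where $X$ is $\sigma$-finite, and let $e^{-tA}$ be contractive
in $L_1(X)$ and $L_\infty(X)$. Then the solution of $v_t+Av=h$, $v(0)=0$,
satisfies $\|v_t\|\le N\|h\|$ in $L_p((0,T)\times X)$. This class of
operators is closed under countable direct sums and multiplication by
positive numbers, so $N$ can be taken to depend only on $p$.

The operator $A=n^{-1}\Lambda_1$ in $L_2(\bR,n\,dx^1)$ belongs to the
class, because it is generated by the Dirichlet form
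$\int|\Lambda_1^{1/2}v|^2dx^1$. Apply the theorem for each fixed $x'$ and
integrate in $x'$.
\end{proof}

The next lemma reduces the parabolic theorems to a priori estimates.

\begin{lemma}\label{lem3}
Fix $\lambda>0$. Suppose that \eqref{main} holds with $T=\infty$ and the
same $N$ for all the coefficients $1-s+sa$, $s\in[0,1]$. Then, for the
coefficient $a$ and every $T$, estimate \eqref{main} holds and
\eqref{par} is uniquely solvable in $\cH^\alpha_p(\bR^{d+1}_T)$. If the
hypothesis holds for two exponents $p$ and $q$, then the solutions in the
two spaces coincide for $f\in L_p\cap L_q$.
\end{lemma}

\begin{proof}
For $s=0$ the solution is the convolution of $f$ with a kernel supported
in $\{t\ge0\}$. The method of continuity, run in $L_p$ or in
$L_p\cap L_q$, gives solvability for $T=\infty$. It constructs the inverse
operator by finitely many Neumann series. Therefore the solution vanishes
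for $t<T$ whenever $f$ does.

For $T<\infty$ we get existence by extending $f$ by zero. Given
$u\in\cH^\alpha_p(\bR^{d+1}_T)$, extend it by reflection, and let $w$
solve \eqref{par} in $\bR^{d+1}$ with right-hand side
$1_{t<T}(u_t-Lu+\lambda u)$. Then $u=w$ for $t<T$, which yields
\eqref{main} and uniqueness.
\end{proof}

The remaining two lemmas control the tails. Put
$$
\rho(t,x)=(1+|t|)^{-2}(1+|x|)^{-d-\alpha},\qquad
\tau_yh(t,x)=h(t,x+y),
$$
and let $\Pi_j=j+[0,1)^{d+1}$ for $j\in\bZ^{d+1}$. For $1\le k<\infty$
define
\begin{gather*}
[h]_k=\sum_j\rho(j)\|h\|_{L_k(\Pi_j)},\\
\langle h\rangle_k=[h]_k+\int_{|y|<1}[\tau_yh-h]_k\,|y|^{1-d-\alpha}\,dy .
\end{gather*}
Both quantities increase with $k$. Also $\|\rho h\|_k\le N[h]_k$, and
$[\tau_yh]_k\le N[h]_k$ for $|y|\le1$.

Let $\bM h(z)$ be the supremum of the averages of $|h|$ over the sets
$I\times B$ containing $z$, where $I$ is an interval and $B$ a ball. This
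operator is dominated by the composition of the maximal operators in $t$
and in $x$, so it is bounded in $L_k$ for $k>1$. H\"older's inequality and
dyadic decompositions in $t$ and $x$ give
\begin{equation}\label{max}
[h]_k^k\le N\int\rho|h|^k\,dz\le N\,\bM(|h|^k)(z_1),\qquad z_1\in Q_1 .
\end{equation}

Let $P_t(x)$ be the kernel of $e^{-t\Lambda}$ and set
$\Gamma(t,x)=e^{-t}P_t(x)1_{t>0}$. Then
\begin{equation}\label{repr}
u=\Gamma*(u_t+\Lambda u+u),\qquad u\in C_0^\infty .
\end{equation}
Fix $\beta$ such that $\max(\alpha-1,0)<\beta<\min(\alpha,1)$.

\begin{lemma}\label{lem4}
There is $\sigma_0=\sigma_0(d,\alpha)>0$ such that, if $1\le k\le q<\infty$
and $1/k-1/q\le\sigma_0$, then
$$
[\Gamma*h]_q\le N[h]_k,\qquad
[\tau_y\Gamma*h-\Gamma*h]_q\le N|y|^\beta[h]_k\quad(|y|\le1).
$$
In particular, $\langle\Gamma*h\rangle_q\le N[h]_k$.
\end{lemma}

\begin{proof}
We have
$$
P_t(x)\le Nt(t^{1/\alpha}+|x|)^{-d-\alpha},\qquad
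|DP_t(x)|\le Nt(t^{1/\alpha}+|x|)^{-d-\alpha-1}.
$$
The first bound is classical \cite{BG}. The second follows from it since,
by subordination, $|DP_t(x)|$ equals $2\pi|x|$ times the kernel in
dimension $d+2$ at a point of norm $|x|$. Consequently, for $s\ge1$,
$$
\|\tau_yP_t-P_t\|_{L_s(\bR^d)}^s
\le N|y|^{s\beta}t^{-(s\beta+d(s-1))/\alpha}.
$$
Fix $s>1$ with $s\beta+d(s-1)<\alpha$. Then $\Gamma\in L_s$ and
$\|\tau_y\Gamma-\Gamma\|_s\le N|y|^\beta$. Outside $Q_1$ we have
$\Gamma+|D_x\Gamma|\le N\rho$. Hence, for all $j$ and $|y|\le1$,
$$
\|\Gamma\|_{L_s(\Pi_j)}
+|y|^{-\beta}\|\tau_y\Gamma-\Gamma\|_{L_s(\Pi_j)}\le N\rho(j).
$$
Put $\sigma_0=1-1/s$. Young's inequality on unit cubes yields
$$
\|\Gamma*h\|_{L_q(\Pi_j)}\le N\sum_i\rho(j-i)\|h\|_{L_k(\Pi_i)},
$$
and the same bound with the factor $|y|^\beta$ for
$\tau_y\Gamma-\Gamma$. We conclude by
$\sum_j\rho(j)\rho(j-i)\le N\rho(i)$. The last assertion holds because
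$\beta>\alpha-1$.
\end{proof}

Fix $\eta\in C_0^\infty(Q_2)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_1$.
We write $[L,\eta]w=L(\eta w)-\eta Lw$.

\begin{lemma}\label{lem5}
For every coefficient, $1\le k<\infty$, and every smooth $w$ which is
bounded together with its derivatives,
$$
\|\eta_tw\|_k+\|[L,\eta]w\|_k+\|[\Lambda,\eta]w\|_k
\le N(d,\alpha,\delta)\langle w\rangle_k .
$$
\end{lemma}

\begin{proof}
Since $\Lambda$ corresponds to a constant coefficient, it is enough to
consider $L$. By evenness of $a$,
$$
[L,\eta]w=wL\eta+\int(\tau_y\eta-\eta)(\tau_yw-w)
\frac{a(t,x,y/|y|)}{|y|^{d+\alpha}}\,dy .
$$
We have $|\eta_t|+|L\eta|\le N\rho$, and
$|\tau_y\eta-\eta|\le N|y|\rho$ for $|y|<1$. This takes care of
$\eta_tw$, of $wL\eta$, and of the integral over $|y|<1$.

For $|y|\ge1$ we bound the product of the two differences by
$$
(\tau_y\eta+\eta)|w|+\tau_y(\eta|w|)+\eta|\tau_yw|
$$
and integrate against $|y|^{-d-\alpha}dy$. The first term gives at most
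$N\rho|w|$. By Minkowski's inequality the other two give functions with
$L_k$ norms at most
$$
N\|\eta w\|_k\quad\text{and}\quad
\int_{|y|\ge1}\|w\|_{L_k(Q_2(0,y))}|y|^{-d-\alpha}\,dy ,
$$
respectively. Both are bounded by $N[w]_k$.
\end{proof}

\section{Equations with kernels measurable in $(t,x^1)$ and proof of
Theorem \ref{thm1}}\label{sec4}

Until the proof of Theorem \ref{thm1} we assume that
$a=a(t,x^1,\theta)$ is even in $\theta$, that $n=n(x^1)$ is Borel, and
that, for some $\mu\in(0,1)$,
\begin{equation}\label{norm}
\mu\le a,\,n\le\mu^{-1},\qquad
c_\alpha\int_{\bS}a(t,x^1,\theta)|\theta^1|^\alpha\,d\theta\equiv1 .
\end{equation}
By homogeneity, evenness, and polar coordinates, for $y^1\ne0$
\begin{equation}\label{marg}
\int_{\bR^{d-1}}\frac{a(t,x^1,y/|y|)}{|y|^{d+\alpha}}\,dy'
=\frac1{2c_\alpha|y^1|^{1+\alpha}} .
\end{equation}
The right-hand side does not depend on $(t,x^1)$. This is the basis of the
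following tangential estimate.

\begin{theorem}\label{thm4}
For $p\in(1,\infty)$ and $u\in C_0^\infty$ we have
$$
\|\Lambda'u\|_p\le N(d,\alpha,\mu,p)\|nu_t-Lu\|_p .
$$
\end{theorem}

\begin{proof}
\emph{Step 1: splitting of the operator.}
Put $b=a-\mu/2$ and $\kappa=c_*\mu/2\in(0,1/2]$. Then
$L=-\kappa\Lambda+L_b$, where $L_b$ is given by \eqref{L} with $b$ in
place of $a$. Identity \eqref{marg} holds for $b$ with the right-hand side
multiplied by $1-\kappa$. For $\varepsilon>0$ let
$$
B_\varepsilon u=\int_{|y^1|>\varepsilon}(\tau_yu-u)
\frac{b(t,x^1,y/|y|)}{|y|^{d+\alpha}}\,dy,\qquad
F=nu_t+\kappa\Lambda u-B_\varepsilon u .
$$
By evenness and Minkowski's inequality, as $\varepsilon\to0$,
$$
\|B_\varepsilon u-L_bu\|_p\le N(u)\int_{|y^1|\le\varepsilon}
\min(1,|y|^2)|y|^{-d-\alpha}\,dy\to0 .
$$
So it suffices to prove $\|\Lambda'u\|_p\le N\|F\|_p$ with $N$ independent
of $\varepsilon$. Note that $F$ is bounded, belongs to $L_p$, and vanishes
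for large $|t|$.

\emph{Step 2: a measure-preserving flow.}
Take three independent objects:
\begin{itemize}
\item a Wiener process $(W^1,W')$ in $\bR^d$ with generator $\Delta$;
\item a subordinator $S$ with $Ee^{-rS_s}=e^{-\kappa sr^{\alpha/2}}$;
\item a Poisson point process $(s_i,\zeta_i,\omega_i)$ in
$(0,\infty)\times\{|\zeta|>\varepsilon\}\times(0,1)$ with intensity
$(1-\kappa)(2c_\alpha)^{-1}|\zeta|^{-1-\alpha}\,ds\,d\zeta\,d\omega$.
\end{itemize}
There are finitely many $s_i$ in each bounded interval, and $W_{S_s}$ has
generator $-\kappa\Lambda$. Choose a Borel map
$J(t,x^1,\zeta,\omega)\in\bR^{d-1}$ whose law, for $\omega$ uniform on
$(0,1)$, has a density proportional to
$$
y'\mapsto b(t,x^1,y/|y|)|y|^{-d-\alpha},\qquad y=(\zeta,y').
$$
For $z=(t,x^1,x')$ define $Y_s(z)=(T_s,X^1_s,X'_s)$ by
\begin{gather*}
X^1_s=x^1+W^1_{S_s}+\sum_{s_i\le s}\zeta_i,\qquad
T_s=t-\int_0^sn(X^1_r)\,dr,\\
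X'_s=x'+\sum_{s_i\le s}J(T_{s_i},X^1_{s_i-},\zeta_i,\omega_i).
\end{gather*}

For each $s$ and each realization, $Y_s$ has the form
$$
(t,x^1,x')\mapsto\big(t-\phi(x^1),\,x^1+c,\,x'+\chi(t,x^1)\big).
$$
Hence it preserves Lebesgue measure and commutes with translations in
$x'$. Furthermore, $Y_{r+s}(z)=\tilde Y_s(Y_r(z))$, where $\tilde Y$ is
built from the increments of the noise after time $r$ and is thus an
independent copy of $Y$. It follows that
\begin{equation}\label{stat}
\int E\,\Psi(Y_{r+\cdot}(z))\,dz=\int E\,\Psi(Y_\cdot(z))\,dz
\end{equation}
for all $r\ge0$ and all nonnegative measurable functionals $\Psi$ of the
path.

Set $\hat Y_s=Y_s(z)+(0,0,W'_{S_s})$. By \eqref{marg} for $b$ and the
choice of $J$, the compensator of the jumps at the times $s_i$ is the
kernel of $B_\varepsilon$. It\^o's formula therefore shows that
$u(\hat Y_s)+\int_0^sF(\hat Y_r)\,dr$ is a martingale. Since
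$T_s\le t-\mu s$, both $u(\hat Y_s)$ and $F(\hat Y_s)$ vanish after a
deterministic time. Thus $u(z)=E\int_0^\infty F(\hat Y_s)\,ds$. The process
$W'$ is independent of $(Y,S)$. Averaging over it we obtain
\begin{equation}\label{FK}
u(z)=E\int_0^\infty\big(e^{S_s\Delta_{x'}}F\big)(Y_s(z))\,ds .
\end{equation}

\emph{Step 3: a pointwise bound for each frequency.}
Take a smooth $\psi\ge0$ on $\bR^{d-1}$, supported in
$\{1/2\le|\xi'|\le2\}$, with $\sum_{j\in\bZ}\psi^2(2^{-j}\xi')=1$ for
$\xi'\neq0$. Let $\Delta_j$ have symbol $\psi(2^{-j}\xi')$. Let $\Phi_j$ be
the Hardy--Littlewood maximal function of $\Delta_jF$ in the variable
$x'$. The Fefferman--Stein and Littlewood--Paley inequalities in $x'$ give
\begin{equation}\label{LP}
\Big\|\Big(\sum_j\Phi_j^2\Big)^{1/2}\Big\|_p\le N\|F\|_p .
\end{equation}

The derivatives of $|\xi'|^\alpha\psi(\xi')e^{-r|\xi'|^2}$ of order at most
$d$ are bounded by $Ne^{-r/8}$. Hence its inverse Fourier transform is
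bounded by $Ne^{-r/8}(1+|y'|)^{-d}$, and by scaling
$$
|\Lambda'\Delta_j^2e^{r\Delta_{x'}}F|\le N2^{j\alpha}e^{-4^jr/8}\Phi_j .
$$
As $Y_s$ commutes with translations in $x'$, we may apply
$\Lambda'\Delta_j^2$ under the integral in \eqref{FK}. The function
$s\mapsto e^{-4^jS_s/8}$ is nonincreasing, so
$$
|\Delta_j^2\Lambda'u(z)|
\le NE\int_0^\infty2^{j\alpha}e^{-4^jS_s/8}\Phi_j(Y_s(z))\,ds
\le NE\big[I_j\Phi_j^*(z)\big],
$$
where
$$
I_j=2^{j\alpha}\int_0^\infty e^{-4^jS_s/8}\,ds,\qquad
\Phi_j^*(z)=\sup_{R>0}\frac1R\int_0^R\Phi_j(Y_s(z))\,ds .
$$
For $1\le k<\infty$ Minkowski's inequality gives
$$
(EI_j^k)^{1/k}\le2^{j\alpha}\int_0^\infty
e^{-\kappa s(k4^j/8)^{\alpha/2}/k}\,ds
=\frac{k}{\kappa(k/8)^{\alpha/2}},
$$
which is independent of $j$. Put $p_*=\min(p,2)>1$. By H\"older's
inequality, $|\Delta_j^2\Lambda'u|\le N\big(E(\Phi_j^*)^{p_*}\big)^{1/p_*}$.
Minkowski's inequality in $\ell_{2/p_*}$ and Jensen's inequality now yield
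\begin{equation}\label{sq}
\Big(\sum_j|\Delta_j^2\Lambda'u|^2\Big)^{p/2}
\le NE\Big(\sum_j(\Phi_j^*)^2\Big)^{p/2}.
\end{equation}

\emph{Step 4: transference.}
Fix $R_1>0$ and, for $r\ge0$, let
$$
\Theta(r)=\int E\Big(\sum_j\Big(\sup_{R\le R_1}\frac1R
\int_r^{r+R}\Phi_j(Y_s(z))\,ds\Big)^2\Big)^{p/2}dz .
$$
By \eqref{stat}, $\Theta$ is constant. Average it over $r\in(0,R_1)$. For
each $z$ and each realization, apply the Fefferman--Stein inequality on
the line to the functions $s\mapsto\Phi_j(Y_s(z))1_{0<s<2R_1}$. Since
$Y_s$ preserves measure,
$$
\Theta(0)\le\frac N{R_1}\int_0^{2R_1}\!\!\int
E\Big(\sum_j\Phi_j^2(Y_s(z))\Big)^{p/2}dz\,ds
=2N\int\Big(\sum_j\Phi_j^2\Big)^{p/2}dz .
$$
Let $R_1\to\infty$ and combine the result with \eqref{LP} and \eqref{sq}.
We find that the square function of $\Lambda'u$ has $L_p$ norm at most
$N\|F\|_p$. The Littlewood--Paley inequality in $x'$ finishes the proof.
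\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We first show that under \eqref{norm}, for measurable $c$ with
$\mu\le c\le\mu^{-1}$, $\lambda\ge0$, and $u\in\cH^\alpha_p$,
\begin{equation}\label{model}
\|u_t\|_p+\|\Lambda u\|_p+\lambda\|u\|_p\le N\|h\|_p,\qquad
h:=nu_t-Lu+\lambda cu .
\end{equation}
By density we may take $u\in C_0^\infty$.

The function $\phi(r)=(r^2+\varepsilon^2)^{p/2}-\varepsilon^p$ is smooth and
convex, so $\phi'(u)Lu\le L\phi(u)$. By \eqref{marg},
$\int L\phi(u)\,dx'=-\Lambda_1\int\phi(u)\,dx'$, and therefore
$\int L\phi(u)\,dx=0$. Also $\int n(\phi(u))_t\,dt=0$. Hence
$\lambda\int cu\phi'(u)\,dz\le\int h\phi'(u)\,dz$. Letting
$\varepsilon\to0$ we get $\lambda\mu\|u\|_p\le\|h\|_p$.

It follows that $\|nu_t-Lu\|_p\le N\|h\|_p$, and Theorem \ref{thm4} gives
$\|\Lambda'u\|_p\le N\|h\|_p$. By \eqref{polar} and \eqref{norm},
$$
Lu+\Lambda_1u=-c_\alpha\int_{\bS}a\,
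\big(|\theta\cdot D|^\alpha u-|\theta^1|^\alpha\Lambda_1u\big)\,d\theta .
$$
Thus Lemma \ref{lem2} and \eqref{mixed} imply
\begin{align*}
\|u_t\|_p+\|\Lambda_1u\|_p
&\le N\|nu_t-Lu\|_p+N\|Lu+\Lambda_1u\|_p\\
&\le N\varepsilon\|\Lambda_1u\|_p+N_\varepsilon\|h\|_p .
\end{align*}
Taking $\varepsilon$ small and using \eqref{mult} we obtain \eqref{model}.

Now let $a$ be layered. After a rotation $e$ is the first basis vector.
Note that $c_*\delta\le m\le c_*\delta^{-1}$. Divide \eqref{par} by $m$;
the new coefficient $a/m$ has normal moment $1$. If $m=m(x^1)$, we are in
the situation of \eqref{model} with $n=c=1/m$. If $m=m(t)$, the
bi-Lipschitz change of time $t\mapsto\int_0^tm(s)\,ds$ leads to
\eqref{model} with $n=1$ and $c=1/m$. This proves \eqref{main} for
$T=\infty$.

The coefficients $1-s+sa$ are layered too, so Lemma \ref{lem3} gives all
assertions for $\lambda>0$. Estimate \eqref{main} for $\lambda=0$ follows
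by letting $\lambda\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

With $\sigma_0$ from Lemma \ref{lem4}, fix exponents
$$
1<p_0<p_1<p<q<\infty,\qquad 1/p_0-1/q\le\sigma_0,
$$
and put $\sigma=1/p_0-1/p_1$. In this section the constants $N$ depend
only on $d,\alpha,\delta,p$. Let Assumption \ref{as1} $(\gamma)$ hold, let
$\lambda>0$ and $u\in C_0^\infty$, and set
\begin{gather*}
f=u_t-Lu+\lambda u,\qquad g=|u_t|+|\Lambda u|+\lambda|u|,\\
G=|u_t|+\lambda|u|+\Big(\int_{\bS}
\big||\theta\cdot D|^\alpha u\big|^{p_1}d\theta\Big)^{1/p_1},\\
\cF=\big(\bM|f|^{p_0}\big)^{1/p_0},\qquad
\cG=\big(\bM G^{p_1}\big)^{1/p_1}.
\end{gather*}
By \eqref{polar} we have $g\le NG$. By Jensen's inequality and
\eqref{mult}, $\|G\|_p\le N\|g\|_p$. Since $p>p_1>p_0$,
\begin{equation}\label{FG}
\|\cF\|_p\le N\|f\|_p,\qquad\|\cG\|_p\le N\|g\|_p .
\end{equation}

\begin{lemma}\label{lem6}
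Let $Q=Q_r(z_0)$, $2r\le R_0$, and $z_1\in Q$.

i) There are $g_1,g_2\ge0$ such that $g\le g_1+g_2$ in $Q$ and
$$
(g_1^{p_0})_Q^{1/p_0}\le N\big(\cF+\gamma^\sigma\cG\big)(z_1),\qquad
(g_2^q)_Q^{1/q}\le N\cG(z_1).
$$

ii) There is $\nu=\nu(\alpha)>0$ such that, if $\lambda r^\alpha\ge1$, then
$$
(g^{p_0})_Q^{1/p_0}\le
N\Big(\cF+\big(\gamma^\sigma+(\lambda r^\alpha)^{-\nu}\big)\cG\Big)(z_1).
$$
\end{lemma}

\begin{proof}
Translations and the dilation $(t,x)\mapsto(r^\alpha t,rx)$ preserve the
class of layered coefficients. The dilation replaces $\lambda$ by
$\lambda r^\alpha$. So we may assume that $Q=Q_1$. By \eqref{max},
\begin{equation}\label{G}
[G]_{p_0}\le[G]_{p_1}\le N\cG(z_1).
\end{equation}

Let $\bar a$ be the layered coefficient which Assumption \ref{as1}
provides for $Q_2$, and let $\bar L$ be its operator. Put
$$
\mathcal P=\partial_t-\bar L+\lambda,\qquad
f_1=\eta\mathcal Pu=\eta\big(f+(L-\bar L)u\big).
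$$
By H\"older's inequality on $\bS$ we have $|(L-\bar L)u|\le N\omega G$,
where $\omega$ is the norm of $a-\bar a$ in $L_{p_1'}(\bS)$ and
$1/p_1+1/p_1'=1$. Since $1/\sigma\ge p_1'$ and $a-\bar a$ is bounded,
$\omega^{1/\sigma}\le N\int_{\bS}|a-\bar a|\,d\theta$. H\"older's inequality
on $Q_2$ therefore gives
\begin{equation}\label{f1}
\|f_1\|_{p_0}\le N\big(\cF+\gamma^\sigma\cG\big)(z_1).
\end{equation}

i) By \eqref{repr}, $u=w+u^\flat$, where
$$
w=\Gamma*(u_t+\Lambda u),\qquad u^\flat=\Gamma*u .
$$
Convolution with $\Gamma\ge0$ commutes with $\partial_t$ and with each
$|\theta\cdot D|^\alpha$. Hence, by \eqref{polar},
$$
|u^\flat_t|+|\bar Lu^\flat|+|\Lambda u^\flat|+\lambda|u^\flat|
\le N\,\Gamma*G .
$$
Lemma \ref{lem4} and \eqref{G} show that
\begin{equation}\label{gain}
\|\Gamma*G\|_{L_q(Q_2)}+\langle w\rangle_q\le N\cG(z_1).
\end{equation}

The function $v=\eta w$ belongs to $C_0^\infty$ and satisfies
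$$
\mathcal Pv=f_1+f_2,\qquad
f_2:=\eta_tw-[\bar L,\eta]w-\eta\mathcal Pu^\flat .
$$
By Lemma \ref{lem5} and \eqref{gain}, $f_2\in L_{p_0}\cap L_q$ and
$\|f_2\|_q\le N\cG(z_1)$. Theorem \ref{thm1} provides
$v_2\in\cH^\alpha_{p_0}\cap\cH^\alpha_q$ with $\mathcal Pv_2=f_2$. Then
$v_1=v-v_2\in\cH^\alpha_{p_0}$ and $\mathcal Pv_1=f_1$. In $Q_1$ we have
$$
u=v_1+v_2+u^\flat,\qquad
\Lambda u=\Lambda v_1+\Lambda v_2+\Lambda u^\flat-[\Lambda,\eta]w .
$$
So we can take
\begin{gather*}
g_1=|\partial_tv_1|+|\Lambda v_1|+\lambda|v_1|,\\
g_2=|\partial_tv_2|+|\Lambda v_2|+\lambda|v_2|+N\,\Gamma*G
+|[\Lambda,\eta]w| .
\end{gather*}
The bound for $g_1$ follows from \eqref{main} with exponent $p_0$ and from
\eqref{f1}. The bound for $g_2$ follows from \eqref{main} with exponent
$q$, Lemma \ref{lem5}, and \eqref{gain}.

ii) Now $\lambda\ge1$. We have
$\mathcal P(\eta u)=f_1+\eta_tu-[\bar L,\eta]u$. Theorem \ref{thm1} and
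Lemma \ref{lem5} give
$$
\|g\|_{L_{p_0}(Q_1)}\le N\|f_1\|_{p_0}+N\langle u\rangle_{p_0}.
$$
Clearly $[u]_{p_0}\le\lambda^{-1}[G]_{p_0}$. Moreover,
$|u_t+\Lambda u+u|\le NG$, so \eqref{repr} and Lemma \ref{lem4} yield, for
$|y|<1$ and $\nu\in(0,1)$,
$$
[\tau_yu-u]_{p_0}\le N\min(\lambda^{-1},|y|^\beta)[G]_{p_0}
\le N\lambda^{-\nu}|y|^{\beta(1-\nu)}[G]_{p_0}.
$$
Choose $\nu$ so that $\beta(1-\nu)>\alpha-1$. Then
$\langle u\rangle_{p_0}\le N\lambda^{-\nu}[G]_{p_0}$, and ii) follows from
\eqref{G} and \eqref{f1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The coefficients $1-s+sa$ satisfy Assumption \ref{as1} $(\gamma)$ with
$1-s+s\bar a$ in place of $\bar a$. By Lemma \ref{lem3} and density it
suffices to show that $\|g\|_p\le N\|f\|_p$ for $u\in C_0^\infty$.

By a cell of generation $k\in\bZ$ we mean the product of a dyadic interval
of length $2^{-\lfloor k\alpha\rfloor}$ and a dyadic cube of side $2^{-k}$.
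The cells form nested partitions of $\bR^{d+1}$, and the parent of a cell
$C$ has measure at most $2^{d+2}|C|$. A cell $C$ of generation $k$ lies in
a cylinder of radius $d2^{-k}$ and measure at most $N|C|$. Let $k_0$ be
the least $k$ with $2d2^{-k}\le R_0$, and put $r_0=d2^{-k_0}>R_0/4$. We
only consider cells of generations $k\ge k_0$, and we assume that
$\lambda r_0^\alpha\ge1$.

Let $K\ge1$ and suppose that $\gamma^\sigma\le K^{1-q/p_0}$. For $\ell>0$
set
$$
E_\ell=\{g>K\ell\},\qquad
U_\ell=\{\cG>\ell\}\cup\{\cF>\gamma^\sigma\ell\}.
$$
If a cell $C$ is not contained in $U_\ell$, we apply Lemma \ref{lem6} i)
with $z_1\in C\setminus U_\ell$. Chebyshev's inequality gives
\begin{equation}\label{dens}
|E_\ell\cap C|\le N\big((\gamma^\sigma/K)^{p_0}+K^{-q}\big)|C|
\le\varepsilon|C|,\qquad\varepsilon:=N_1K^{-q},
\end{equation}
where $N_1$ does not depend on $K$ or $\gamma$. We take $K$ so large that
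$\varepsilon<1$.

Consider the maximal cells $C$ for which
$|E_\ell\cap C|>\varepsilon|C|$. They are disjoint, and by the
differentiation theorem they cover $E_\ell$ up to a null set. By
\eqref{dens} they lie in $U_\ell$. If such a cell has generation $k>k_0$,
then maximality gives $|E_\ell\cap C|\le2^{d+2}\varepsilon|C|$. If it has
generation $k_0$, then $\varepsilon(K\ell)^{p_0}\le(g^{p_0})_C$. In that
case Lemma \ref{lem6} ii), applied at every $z_1\in C$, shows that $C$
lies in
$$
V_\ell=\big\{N(\cF+\vartheta\cG)\ge\varepsilon^{1/p_0}K\ell\big\},\qquad
\vartheta:=\gamma^\sigma+(\lambda r_0^\alpha)^{-\nu}.
$$
Therefore
$$
|E_\ell|\le2^{d+2}\varepsilon|U_\ell|+|V_\ell| .
$$

Multiply this by $pK^p\ell^{p-1}$, integrate over $\ell>0$, and use
\eqref{FG}. We obtain
$$
\|g\|_p^p\le N\big(K^{p-q}+\varepsilon^{-p/p_0}\vartheta^p\big)\|g\|_p^p
+N\big(K^{p-q}\gamma^{-\sigma p}+\varepsilon^{-p/p_0}\big)\|f\|_p^p .
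$$
Since $q>p$, we can fix $K$ so that $NK^{p-q}\le1/4$. This also fixes
$\varepsilon$. Next we choose $\gamma$ small and $N_0\ge4^\alpha$ large so
that $\gamma^\sigma\le K^{1-q/p_0}$ and
$N\varepsilon^{-p/p_0}\vartheta^p\le1/4$ whenever
$\lambda\ge N_0R_0^{-\alpha}$. As $\|g\|_p<\infty$, the first term on the
right can be absorbed, which gives $\|g\|_p\le N\|f\|_p$.
\end{proof}

\end{document}
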